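\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Multimode Capacity of a Quantum Optical Memory with Back-Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rate of a multiplexed quantum repeater grows with the number of modes its memories can hold. In the established protocols for a mirrorless atomic ensemble, the number of temporal modes grows at best linearly with the total optical depth $d$. We determine the capacity of an ensemble of $\Lambda$ atoms that couple to both propagation directions of one transverse mode, optimized over all local control fields and level shifts. For weakly coupled atoms and a storage-and-retrieval efficiency $\eta^2$, the capacity is $J(1-\eta)^2/\eta+o(d^2)$, where $J$ is an explicit function of the atomic positions. We give a protocol that attains this value for every arrangement of the atoms and prove that no protocol exceeds it. We also show that $J\le d^2/12$, and that a frozen disordered gas asymptotically reaches this maximum. A simpler protocol with three blocks of atoms stores $\lfloor d^2(1-\eta)^2/(16\eta)\rfloor$ modes at finite $d$. Neither protocol uses an external cavity, gain, or additional atomic levels.
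\end{abstract}

\maketitle

\section{Introduction}

A quantum repeater has to keep each photonic excitation in memory until a heralding signal returns from a distant station. A memory with many modes allows many attempts during this wait, and the entanglement rate rises in proportion \cite{simon2007,sangouard2011}. Since optical depth is costly, it is important to know how many modes a given depth can support. The review by Lei \textit{et al.} \cite{lei2023} describes the established scalings, which go back to Refs.~\cite{simon2007,nunn2008,afzelius2009}. The capacity grows as $\sqrt d$ for electromagnetically induced transparency (EIT) and Raman memories, and as $d$ for controlled reversible inhomogeneous broadening (CRIB). An atomic frequency comb (AFC) gains modes by adding teeth of fixed depth, so its capacity is again linear in the depth summed over all participating atoms.

These results concern particular protocols in which light crosses the medium in one direction at a time. Atoms also scatter light backward, and suitably placed atoms form a cavity whose finesse is proportional to their optical depth \cite{chang2012}. The number of modes of a memory inside a conventional cavity is known to grow with the finesse \cite{simon2010}. Together, these two ideas suggest that an ensemble could gain capacity by serving as its own cavity.

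In this work, we find the best possible use of this effect. After introducing the model, we construct two protocols with capacity quadratic in $d$, prove a matching limit on all protocols, and optimize over the atomic positions. We close with a comparison to earlier work and an outlook.

\section{Tutorial}

\subsection{Basic Concepts}

Consider $N$ motionless $\Lambda$ atoms coupled equally to the right- and left-moving fields of one transverse mode. Each atom also decays independently into other modes, and we set this population decay rate to one. Atom $j$ emits into the two guided directions at total rate $c_j>0$. Its position, multiplied by the wave number, is $\theta_j$, with $\theta_1\le\dots\le\theta_N$. The total optical depth is
\begin{equation}
d=\sum_j c_j .
\end{equation}
This is the convention of Refs.~\cite{nunn2008,gorshkov2007}, in which an unbroadened gas transmits a fraction $e^{-2d}$ of the resonant intensity.

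We use the standard spin model, which neglects the transit time of light across the sample \cite{chang2012}. The guided field couples the atoms through the matrix
\begin{equation}
G_{jk}=\tfrac12\sqrt{c_jc_k}\,e^{i|\theta_j-\theta_k|}=R_{jk}+iV_{jk},
\end{equation}
with $R$ and $V$ real and symmetric. Define $n_j=\sqrt{c_j}(\cos\theta_j,\sin\theta_j)^T$ and its rotation $\tilde n_j=\sqrt{c_j}(\sin\theta_j,-\cos\theta_j)^T$. If $B$ is the $2\times N$ matrix with columns $n_j$, then
\begin{equation}
R=\tfrac12B^TB,\qquad V_{jk}=\tfrac12\sgn(j-k)\,n_k\cdot\tilde n_j .
\label{RV}
\end{equation}
At weak excitation, the optical amplitudes $p=(p_j)$ and spin amplitudes $s=(s_j)$ obey
\begin{equation}
\begin{aligned}
\dot p&=-(\tfrac12+i\Delta+G)p-i\Omega s+B^T\mathcal E_{\rm in},\\
\dot s&=-i\delta s-i\Omega^*p,\\
\mathcal E_{\rm out}&=Bp-\mathcal E_{\rm in}.
\end{aligned}
\label{EOM}
\end{equation}
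The fields $\mathcal E_{\rm in}$ and $\mathcal E_{\rm out}$ have two components, which describe the two ports in the standing-wave basis. The Rabi frequencies $\Omega(t)$ and the real level shifts $\Delta(t)$ and $\delta(t)$ are diagonal matrices. They are the controls, and we allow them to be arbitrary piecewise continuous functions, chosen separately for each atom. Without input,
\begin{equation}
\frac{d}{dt}\left(|p|^2+|s|^2\right)=-|p|^2-|Bp|^2 ,
\label{energy}
\end{equation}
where $|\cdot|$ is the Euclidean norm. The first term is the loss and the second is the useful output. The dynamics is passive and adds only vacuum noise, so these amplitude equations determine the quantum channel.

\subsection{Multimode capacity}

A protocol has three stages. Writing maps the input field to $s$ through a linear map $\mathcal W$. The holding time is long enough for $p$ to decay, while $s$ is preserved up to controlled phases. Reading starts from $p=0$ and maps $s$ to the output field through a linear map $\mathcal R$. Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of $\mathcal{RW}$, and fix $0<\eta<1$.

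We define $K(\eta)$ as the largest $K$ for which some protocol has $\sigma_K\ge\eta$. Every superposition of $K$ input modes is then stored and retrieved with efficiency at least $\eta^2$. We define $\bar K(\eta)$ in the same way with the weaker condition $(\sigma_1+\dots+\sigma_K)/K\ge\eta$. This condition is what is needed to return one half of a maximally entangled state, carried by a photon in $K$ modes, with unconditional fidelity $\eta^2$. Clearly $K(\eta)\le\bar K(\eta)$.

Let $Q$ be the orthogonal projector onto the dark states, i.e., onto $\ker B$, and let $v_j$ be the $j$th column of $V$. Set
\begin{equation}
J_j=|Qv_j|^2,\qquad J=\sum_jJ_j,\qquad \Lambda=\frac{\eta}{(1-\eta)^2}.
\end{equation}

\medskip\noindent\textbf{Main result.} \textit{Fix $\eta$, and let $d\to\infty$ with $d\max_jc_j\to0$. Uniformly in the atomic positions,}
\begin{equation}
K(\eta)=\frac J\Lambda+o(d^2),\qquad \bar K(\eta)=\frac J\Lambda+o(d^2).
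\label{main}
\end{equation}
\textit{Every arrangement has $J\le d^2/12$. For identical atoms placed independently and uniformly on an interval, $J/d^2\to1/12$ in probability as $N$ and the length in wavelengths tend to infinity. The largest capacity at depth $d$ is therefore}
\begin{equation}
K(\eta)=\left(1+o(1)\right)\frac{(1-\eta)^2}{12\eta}\,d^2 .
\label{best}
\end{equation}

For identical atoms, the condition on the couplings means $N\gg d^2$. The lower bound in Eq.~(\ref{main}) is proved in Sec.~\ref{sec:protocols}. The upper bound and the statements about $J$ are proved in Sec.~\ref{sec:limits}. Both sections use the $2\times2$ matrix $T=BB^T$, which has trace $d$, and the relations
\begin{equation}
|v_j|^2\le\frac{c_jd}4,\qquad
J\le\sum_j|v_j|^2=\frac{\det T}2\le\frac{d\,\lambda_{\min}(T)}2 .
\label{basic}
\end{equation}
The equality is the Cauchy--Binet formula, because $n_k\cdot\tilde n_j=\det(n_k,n_j)$.

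\section{Memory protocols}
\label{sec:protocols}

\subsection{Reading and writing cells}
\label{sec:cells}

Both protocols divide the storage atoms into disjoint groups, which we call cells, and put one mode in each cell. While one cell is addressed, all other atoms have $\Omega_j=0$. Their spins are then decoupled from the light, and their optical transitions are free to act as mirrors. We first reduce the readout of one cell to an algebraic condition.

\medskip\noindent\textbf{Readout criterion.} \textit{Let the coupling matrix in Eq.~(\ref{EOM}) be any $\hat G$ with positive semidefinite Hermitian part. Suppose $p\ne0$ is a vector for which}
\begin{equation}
w_j={\rm Re}\,\big\{p_j^*\,[(\tfrac12+\hat G)p]_j\big\}
\label{w}
\end{equation}
\textit{is nonnegative inside the cell and zero outside it, and put $\nu=\sum_jw_j$. Then constant controls, with $\Omega=0$ outside the cell, read out a spin wave of the cell with an error arbitrarily close to $|p|^2/(2\nu)$.}
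\medskip

Here the error is the integrated loss plus the excitation left in the atoms. By Eq.~(\ref{energy}), it equals one minus the efficiency. Note that $\nu\ge|p|^2/2>0$.

To prove the criterion, take $\delta=0$. Where $p_j\neq0$, set
\[
\Delta_j=-{\rm Im}\,\frac{(\hat Gp)_j}{p_j},\qquad \nu_j=\frac{w_j}{|p_j|^2},\qquad p_j'=p_j .
\]
Where $p_j=0$, use a large detuning $\Delta_\infty$ and set $\nu_j=0$ and $p_j'=i(\hat Gp)_j/\Delta_\infty$. For every $j$ we then have $[(\frac12+i\Delta+\hat G)p']_j=\nu_jp'_j+O(1/\Delta_\infty)$. Choose $\Omega_j=\sqrt{\lambda\nu_j}$ with small $\lambda>0$, and consider the trial functions
\begin{equation}
p_j(t)=\sqrt{\lambda/\nu}\;p_j'e^{-\lambda t},\qquad
s_j(t)=i\sqrt{\nu_j/\nu}\;p'_je^{-\lambda t}.
\end{equation}
They have $|s(0)|=1$, they decay to zero, and their integrated loss is $|p'|^2/(2\nu)$. They solve the spin equation exactly. They solve the optical equation up to a remainder $h(t)$ with $\int_0^\infty|h|^2dt=O(\lambda^2+\Delta_\infty^{-2})$.

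Let $e=(e_p,e_s)$ be the difference between the trial functions and the exact solution that has the same $s(0)$ and has $p(0)=0$. Then $|e(0)|^2=O(\lambda)$ and
\[
\frac d{dt}|e|^2\le-|e_p|^2+2|e_p||h|\le-\tfrac12|e_p|^2+2|h|^2 .
\]
Thus $\sup_t|e|^2$ and $\int|e_p|^2dt$ both vanish as $\lambda\to0$ and $\Delta_\infty\to\infty$. Stopping after a time much longer than $1/\lambda$ proves the criterion.

\medskip\noindent\textbf{From cells to modes.} \textit{If $K$ disjoint cells can each be read with efficiency greater than $\eta$, with $\Omega=0$ outside the addressed cell, then $K(\eta)\ge K$.}
\medskip

This uses the time-reversal argument of Ref.~\cite{gorshkov2007}. Since $G^T=G$, the transpose of a read map is a write map, and conversely. It is obtained by reversing the controls in time and conjugating $\Omega$. In each cell, choose the unit spin wave $s$ with the highest efficiency $\sigma^2>\eta$, and call its output $\sigma f$. The transposed process writes the time reverse of $f^*$ into $\sigma s^*$. Pulses of $\delta_j$ turn $s^*$ into $s$, and reading returns $\sigma^2f$.

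We address the cells in successive time windows, separated by pauses with $\Omega=0$. Idle spins acquire only known phases, which can be undone. All cross-talk passes through $p$, whose norm decays at least as fast as $e^{-t/2}$ during a pause. As the pauses lengthen, the matrix connecting the $K$ inputs to the $K$ outputs tends to a diagonal matrix with entries greater than $\eta$, as required.

\subsection{Atomic-Mirror Memory (AMM)}

The first protocol uses the cavity geometry of Chang \textit{et al.} \cite{chang2012}. There are three consecutive blocks of atoms. The outer blocks are mirrors of depth $c=d/4$ each, with $\theta_j=\pi/2$ modulo $\pi$. The middle block has $\theta_j=0$ modulo $\pi$ and consists of $K$ cells of depth $c_0=d/(2K)$. We give the left and right mirrors the static detunings $-\Delta_M$ and $+\Delta_M$, and write $\zeta=(1+2i\Delta_M)/c$ and $\rho=|\zeta|^2$.

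Multiples of $\pi$ in $\theta_j$ can be absorbed into the signs of the amplitudes. The three blocks then act as if they were at $\theta=-\pi/2$, $0$ and $\pi/2$. Take $p_j/\sqrt{c_j}$ equal to $b_L/c$ in the left mirror, $b_0/c_0$ in the addressed cell, $b_R/c$ in the right mirror, and zero in the other cells. The mirror atoms satisfy $[(\frac12+i\Delta+G)p]_j=0$, and hence $w_j=0$, if
\begin{equation}
\zeta^*b_L+b_L-b_R+ib_0=0,\qquad \zeta b_R+b_R-b_L+ib_0=0 .
\end{equation}
A solution is
\begin{equation}
b_L=b_R^*=1+\frac\zeta2,\qquad b_0=i\left(\frac1c+\frac\rho2\right).
\end{equation}
In the addressed cell, $w_j$ is proportional to $c_j$ and sums to $\nu>0$, so the readout criterion applies. We have $2\nu=|p|^2+|Bp|^2$, with
\[
|p|^2=\frac{2|b_L|^2}c+\frac{|b_0|^2}{c_0},\qquad
|Bp|^2=|b_0|^2+|b_R-b_L|^2=\rho|b_L|^2 .
\]
Put $r=(1+\eta)/(1-\eta)$ and choose $\rho=2r/c$. This means $1+4\Delta_M^2=rd/2$, which is possible for $d\ge2$. Because $|b_L|>1$,
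\begin{equation}
\frac{|p|^2}{|Bp|^2}<\frac1r\left[1+\frac{(1+r)^2}{2cc_0}\right].
\end{equation}
If $cc_0\ge2\Lambda$, the right side is at most $(1+1/\eta)/r=(1-\eta)/\eta$, so the efficiency exceeds $\eta$. Since $cc_0=d^2/(8K)$, the AMM stores
\begin{equation}
K=\left\lfloor\frac{(1-\eta)^2}{16\eta}\,d^2\right\rfloor
\label{AMM}
\end{equation}
modes with efficiency at least $\eta^2$. No expansion in $1/d$ has been made.

\subsection{Reconfigurable Dark-Mode Memory (RDM)}

In the AMM, half of the depth is used for storage and half for reflection. The optimal protocol lets the same atoms perform both tasks, and it works for any positions. For each cell, static detunings select the dark mode to which that cell couples most strongly. A periodic modulation then couples this mode to the output at a chosen rate.

Fix a small $\xi>0$ and a large integer $m$, and put $\kappa=1/(1-\eta)$ and $c_{\max}=\max_jc_j$. In this subsection, constants in $O(\cdot)$ depend only on $\eta$ and $\xi$. The estimates hold once $d$ is large enough and $dc_{\max}$ is small enough, depending on $\eta$, $\xi$ and $m$. We will let $\xi\to0$ at the end, so we may assume $J\ge\xi d^2$. Equation~(\ref{basic}) then gives
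\begin{equation}
\lambda_{\min}(T)\ge2\xi d .
\label{gap}
\end{equation}

\subsubsection{Output coupling}

Changing the signs of $p_j$, $s_j$ and $n_j$ together preserves Eqs.~(\ref{RV}) and (\ref{EOM}). We may therefore take the direction of every $n_j$ to lie in $[0,\pi)$. Split the atoms into $m$ consecutive blocks of depth at most $2d/m$. Split each block by the direction of $n_j$ into $m$ bins of angular width $\pi/m$. Finally, split each bin into \emph{classes} of depth at most $d_*=d/m^3$. We can arrange that all but at most one class per bin are \emph{full}, meaning that their depth is at least $(1-1/m)d_*$. There are at most $3m^3$ classes, and those that are not full have total depth at most $d/m$.

Number the classes by $\alpha=1,2,\dots$, and add $\alpha\dot\Theta(t)$ to both $\Delta_j$ and $\delta_j$ in class $\alpha$. The phase $\Theta$ rests at a multiple of $2\pi$ for a fraction $1-\tau$ of each period, and advances uniformly by $2\pi$ in the remaining fraction $\tau$. In the frame that follows these shifts, the coupling between classes $\alpha$ and $\alpha'$ is multiplied by $e^{i(\alpha-\alpha')\Theta}$. For $\alpha\ne\alpha'$, this factor has mean $1-\tau$. The mean coupling is therefore
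\begin{equation}
\hat G=(1-\tau)G+\tau G_{\rm cl},
\end{equation}
where $G_{\rm cl}=R_{\rm cl}+iV_{\rm cl}$ keeps only the entries within classes.

For a period $t_0$, the true and mean propagators over one period differ by $O(t_0^2)$ when all other parameters are fixed. As $t_0\to0$, the solutions converge uniformly on finite time intervals, and so does the readout error. Equation~(\ref{energy}) holds for the true evolution, so the rest of the excitation is emitted. We may thus apply the readout criterion to $\hat G$ and choose $t_0$ last.

Take $\tau=(2\kappa-1)/d_*$, which is below $1/m$ for large $d$, and write
\begin{equation}
\tfrac12+\hat G=A+i\hat V,\qquad A=\tfrac12+(1-\tau)R+D,\qquad D=\tau R_{\rm cl}.
\end{equation}
Bounding the norm of each class block by its Frobenius norm gives $\|R_{\rm cl}\|\le d_*/2$ and $\|V_{\rm cl}\|\le\pi d_*/(2m)$. Hence
\begin{equation}
0\le D\le\kappa-\tfrac12,\qquad \|\tau V_{\rm cl}\|=O(1/m).
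\label{Dbound}
\end{equation}

Call a vector $\phi$ a \emph{piecewise standing wave} if $\phi_k=n_k\cdot\beta$, where $\beta\in\mathbb R^2$ depends only on the block of $k$ and $|\beta|=O(d^{-1/2})$. The modulation damps all such vectors at nearly the same rate:
\begin{equation}
|E\phi|=O(m^{-1/2}),\qquad E=\kappa-\tfrac12-D .
\label{damp}
\end{equation}
Indeed, in class $\alpha$ we have $(D\phi)_k=(\kappa-\frac12)\,\beta\cdot T_\alpha n_k/d_*$, where $T_\alpha=\sum_{l\in\alpha}n_ln_l^T$. In a full class, $|T_\alpha n_k/d_*-n_k|\le(\pi+1)\sqrt{c_k}/m$, so the full classes contribute $O(m^{-2})$ to $|E\phi|^2$. The other classes contribute $O(1/m)$, because $\|E\|\le\kappa$ and their total depth is at most $d/m$.

\subsubsection{Choice of cells}

Only atoms with $J_j\ge\xi c_jd$ will be used for storage. The others contribute at most $\xi d^2$ to $J$. Within each class, add storage atoms to a cell until their $J_j$ sum to at least $\Lambda$, and then start a new cell. By Eq.~(\ref{basic}), each sum overshoots by at most $dc_{\max}/4$. At most one incomplete cell is left in each class, so the number of complete cells is at least
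\begin{equation}
\frac{J-\xi d^2-3m^3\Lambda}{\Lambda+dc_{\max}/4}.
\label{count}
\end{equation}

Fix one cell. Its depth $c_0$ is at most $2\Lambda/(\xi d)$. For any real unit vector $x$ supported on it, $|Vx|\le\frac12\sqrt{c_0d}=O(1)$. Outside the block containing the cell, Eq.~(\ref{RV}) gives $(Vx)_k=\pm\frac12n_k\cdot\sum_j\tilde n_jx_j$, and $|\sum_j\tilde n_jx_j|\le\sqrt{c_0}$. The part of $Vx$ inside that block has norm $O(m^{-1/2})$. Therefore
\begin{equation}
\hat Vx=Vx+O(1/m)=\phi+O(m^{-1/2})
\label{Vx}
\end{equation}
for a piecewise standing wave $\phi$.

The atoms of the cell couple to nearly the same dark mode. For $j$ and $l$ in the cell, the $k$th entries of $v_j/\sqrt{c_j}$ and $v_l/\sqrt{c_l}$ differ by at most $\pi\sqrt{c_k}/(2m)$ outside their block, and by at most $\sqrt{c_k}$ inside it. The squared distance between these vectors is thus $O(d/m)$. Let $x^0_j=\sqrt{c_j/c_0}$ on the cell. Then $QVx^0/\sqrt{c_0}$ is the mean of the vectors $Qv_j/\sqrt{c_j}$ with weights $c_j/c_0$. The squared norm of a mean is the mean squared norm minus the variance, so
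\begin{equation}
|QVx^0|^2\ge\sum_{j\in\rm cell}J_j-O(c_0d/m)\ge\Lambda-O(1/m).
\label{coupling}
\end{equation}

\subsubsection{Efficiency}

Define the real positive matrix $Y=A+\hat VA^{-1}\hat V$. Let $\nu$ be the largest eigenvalue of its principal submatrix on the cell. Let $x$ be a corresponding real unit eigenvector, extended by zeros, and put
\begin{equation}
q=A^{-1}\hat Vx,\qquad p=q+ix .
\end{equation}
Then $(A+i\hat V)p=iYx$, and Eq.~(\ref{w}) gives $w_j=x_j(Yx)_j=\nu x_j^2$. The hypotheses of the readout criterion hold exactly, and the error is $(1+|q|^2)/(2\nu)$. It remains to estimate $\nu$ and $|q|$.

By Eq.~(\ref{Dbound}), $A\le\kappa+R$, so $A^{-1}\ge(\kappa+R)^{-1}\ge Q/\kappa$. Testing $Y$ on $x^0$ and using Eqs.~(\ref{Vx}) and (\ref{coupling}), we find
\begin{equation}
\nu\ge\frac12+\frac\Lambda\kappa-O(1/m)=\frac{1+\eta}{2(1-\eta)}-O(1/m).
\label{nu}
\end{equation}
Next, $|q|\le2|\hat Vx|=O(1)$, and
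\[
(\tfrac12+D)q=\hat Vx-(1-\tau)Rq .
\]
This equation shows that $(1-\tau)Rq$ has norm $O(1)$. That vector has the form $B^T\beta$, so Eq.~(\ref{gap}) gives $|\beta|=O(d^{-1/2})$. By Eq.~(\ref{Vx}), the whole right side is a piecewise standing wave up to $O(m^{-1/2})$. The matrix $E$ commutes with $(\frac12+D)^{-1}$, whose norm is at most two. Equation~(\ref{damp}) therefore gives $|Eq|=O(m^{-1/2})$. Since $\nu=x^TAx+q^TAq$,
\[
\kappa|q|^2=q^T(\tfrac12+D)q+q^TEq\le\nu-\tfrac12+O(m^{-1/2}).
\]
Together with Eq.~(\ref{nu}), this yields
\begin{equation}
\frac{1+|q|^2}{2\nu}\le\frac{1-\eta}2+\frac{1+\eta}{4\nu}+O(m^{-1/2})\le1-\eta+O(m^{-1/2}).
\end{equation}

Now run the construction with some $\eta_1>\eta$ in place of $\eta$, and take $m$ large enough that every cell has efficiency greater than $\eta$. By Sec.~\ref{sec:cells} and Eq.~(\ref{count}),
\[
K(\eta)\ge\frac{(1-\eta_1)^2}{\eta_1}(J-\xi d^2)-o(d^2).
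\]
Since $J=O(d^2)$, letting $\eta_1\to\eta$ and $\xi\to0$ proves the lower bound in Eq.~(\ref{main}).

\section{Capacity limits}
\label{sec:limits}

\subsection{Limit on all protocols}

We now show that, whenever $d\ge1$ and all $c_j\le1$,
\begin{equation}
\bar K(\eta)\le\frac J\Lambda+O(d^{7/4}),
\label{converse}
\end{equation}
with a constant that depends only on $\eta$. The argument compares two losses. To release its stored excitation, an atom needs both a dipole of its own and a field produced by the other dipoles. Each of these causes spontaneous emission, and the two contributions almost add when there are many modes.

\subsubsection{Reduction to readout}

Suppose a protocol has $\sum_{k\le K}\sigma_k\ge K\eta$. The singular-value inequality $\sum_{k\le K}\sigma_k(\mathcal{RW})\le\sum_{k\le K}\sigma_k(\mathcal R)\sigma_k(\mathcal W)$ \cite{horn} and the Cauchy--Schwarz inequality show that $\mathcal R$ or $\mathcal W$ has $\sum_{k\le K}\sigma_k^2\ge K\eta$. The transpose of $\mathcal W$ is itself a read map. In either case, some controls read out $K$ orthonormal spin waves with mean efficiency at least $\eta$.

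Let these spin waves be the columns of an $N\times K$ matrix $S$. For the initial state $s=Su$, write the optical amplitudes as $P(t)u$ and the final state $(p,s)$ as $Xu$. In this subsection, $\|\cdot\|$ is the Frobenius norm, including integration over time for time-dependent quantities. A subscript $j$ on a matrix denotes its $j$th row. For every unit vector $u$, Eq.~(\ref{energy}) gives
\begin{equation}
\|Pu\|^2+\|BPu\|^2+|Xu|^2=1 ,
\label{budget}
\end{equation}
and by assumption $\|BP\|^2\ge K\eta$.

Put $a_j=|S_j|^2$ and $u_j=S_j^\dagger/|S_j|$. Atoms with $a_j=0$ are omitted from all sums involving $u_j$. Since $S^\dagger S=1$,
\begin{equation}
\sum_ja_ju_ju_j^\dagger=1,\qquad\sum_ja_j=K .
\label{frame}
\end{equation}
In the run with $u=u_j$, atom $j$ starts with excitation $a_j$. Let $\ell_j$ be its own loss $\|P_ju_j\|^2$ plus the excitation it retains at the end, and let $f_j=\|(GP)_ju_j\|$. The balance for a single atom is
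\[
\frac d{dt}\left(|p_j|^2+|s_j|^2\right)=-|p_j|^2-2\,{\rm Re}\,[p_j^*(Gp)_j],
\]
in which the controls do not appear. Integrating it gives
\begin{equation}
a_j\le\ell_j+2\sqrt{\ell_j}\,f_j .
\label{local}
\end{equation}
In particular, $\ell_j>0$.

\subsubsection{The field at one atom}

Divide the atoms into at most $2\sqrt d$ consecutive blocks of depth at most $2\sqrt d$. Let $\Pi$ project onto the span of the restrictions of the two rows of $B$ to these blocks. Then $\Tr\Pi\le4\sqrt d$. By Eq.~(\ref{RV}), the part of $v_j$ outside the block of $j$ lies in the range of $\Pi$, so
\[
|(1-\Pi)v_j|^2\le c_j\sqrt d/2 .
\]

Set $Q'=Q$ if $\lambda_{\min}(T)\ge\sqrt d$, and $Q'=1$ otherwise. Put $J'_j=|Q'v_j|^2$ and $J'=\sum_jJ_j'$. In both cases,
\begin{equation}
Q'(1-\Pi)=1-\Pi,\qquad|(1-Q')p|\le d^{-1/4}|Bp|,\qquad J'\le J+\tfrac12d^{3/2},
\label{Qprime}
\end{equation}
where the last bound uses Eq.~(\ref{basic}). We decompose the field as
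\[
(Gp)_j=\tfrac12n_j\cdot Bp+i(Q'v_j)^T\Pi p+iv_j^T(1-\Pi)p+iv_j^T(1-Q')p .
\]
Put $\mu_j=\|\Pi Pu_j\|$. Since $\|Pu_j\|$ and $\|BPu_j\|$ are at most one, the estimates above give
\begin{equation}
f_j\le\sqrt{J'_j}\,\mu_j+2\sqrt{c_j}\,d^{1/4}.
\label{field}
\end{equation}

\subsubsection{Adding the two losses}

Define
\[
y=\frac1K\sum_ja_j\mu_j^2=\frac{\|\Pi P\|^2}K,\qquad
z=\frac1K\sum_j\ell_j,\qquad
\varepsilon=\frac{d^{3/4}}{\sqrt K},
\]
where the second expression for $y$ follows from Eq.~(\ref{frame}). The part $\Pi P$ contributes little to the losses $\ell_j$, because
\[
\sum_j\|(\Pi P)_ju_j\|^2\le\sum_j\Pi_{jj}\|Pu_j\|^2\le4\sqrt d .
\]
Summing Eq.~(\ref{budget}) over an orthonormal basis gives $\|(1-\Pi)P\|^2+\|X\|^2\le K(1-\eta-y)$. By the triangle inequality, and since $d^{1/4}\le d^{3/4}$,
\begin{equation}
\sqrt z\le\sqrt{1-\eta-y}+2\varepsilon .
\label{z}
\end{equation}

The function $\psi(t)=t^{-1/2}-t^{1/2}$ is convex, and Eq.~(\ref{local}) states that $a_j\psi(\ell_j/a_j)\le2\sqrt{a_j}f_j$. We sum over $j$, using Jensen's inequality on the left and Eq.~(\ref{field}) with the Cauchy--Schwarz inequality on the right. This gives
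\begin{equation}
\frac{1-z}{\sqrt z}\le2\sqrt{\frac{J'y}K}+4\varepsilon .
\label{jensen}
\end{equation}
Finally, the identity
\[
(1-\eta)^2(\eta+y)^2-4\eta y(1-\eta-y)=\left[\eta(1-\eta)-(1+\eta)y\right]^2
\]
shows that $2\sqrt{y(1-\eta-y)}\le(\eta+y)/\sqrt\Lambda$. Suppose first that $\varepsilon\le1$ and $J'\le\Lambda K$. Multiplying Eq.~(\ref{jensen}) by $\sqrt z$ and inserting Eq.~(\ref{z}) gives
\[
(\eta+y)\left(1-\sqrt{\frac{J'}{\Lambda K}}\right)\le(20+4\sqrt\Lambda)\,\varepsilon ,
\]
and therefore
\begin{equation}
\sqrt K\le\sqrt{\frac{J'}\Lambda}+\frac{20+4\sqrt\Lambda}\eta\,d^{3/4}.
\end{equation}
This inequality is immediate if $\varepsilon>1$ or $J'>\Lambda K$. Squaring it and using Eq.~(\ref{Qprime}) and $J=O(d^2)$ proves Eq.~(\ref{converse}). This completes the proof of Eq.~(\ref{main}).

\subsection{Dependence on the atomic positions}

If $\det T=0$, as for a lattice of half-wavelength spacing, then $J=0$ by Eq.~(\ref{basic}). Otherwise $Q=1-B^TT^{-1}B$. Adding $\frac12B^T\tilde n_j$ to $v_j$ leaves $Qv_j$ unchanged. The resulting vector has entries $n_k\cdot\tilde n_j$ for $k\le j$ and zero for $k>j$. With $M_j=\sum_{k\le j}n_kn_k^T$, we obtain
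\begin{equation}
J_j=\tilde n_j^T\left(M_j-M_jT^{-1}M_j\right)\tilde n_j .
\label{Jj}
\end{equation}

Replacing each $n_j$ by $T^{-1/2}n_j$ preserves $\ker B$ and divides each $\det(n_k,n_j)$ by $\sqrt{\det T}$. It therefore divides $J$ by $\det T$ and turns $T$ into the identity. Join the transformed matrices $M_j$ by straight segments, and parametrize the resulting path $M(t)$ by $t=\Tr M\in[0,2]$. On the $j$th segment, $M\tilde n_j$ is constant. Also $\tilde n_j\tilde n_j^T=\adj(n_jn_j^T)$, and the adjugate is linear on $2\times2$ matrices. Summing Eq.~(\ref{Jj}) thus gives exactly
\[
\frac J{\det T}=\int\Tr\left[\adj(dM)\,(M-M^2)\right].
\]
We insert $M^2=tM-\det M$, $\Tr[\adj(dM)M]=d(\det M)$ and $\Tr\adj(dM)=dt$, and integrate by parts:
\[
\frac J{\det T}=\int\left[(1-t)\,d(\det M)+\det M\,dt\right]=-1+2\int_0^2\det M\,dt .
\]
Let $g(t)$ be the difference between the two eigenvalues of $M(t)$. Since $\det M=(t^2-g^2)/4$ and $\det T\le d^2/4$,
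\begin{equation}
J=\det T\left[\frac13-\frac12\int_0^2g(t)^2dt\right]\le\frac{d^2}{12}.
\label{geometry}
\end{equation}

Before the transformation, the eigenvalues of $M_j$ differ by $|F_j|$, where $F_j=\sum_{k\le j}c_ke^{2i\theta_k}$. If $\max_j|F_j|=o(d)$, then $2T/d$ tends to the identity and $g\to0$ uniformly, so $J/d^2\to1/12$.

This condition holds in probability for identical atoms with phases drawn independently and uniformly from $[0,L]$, as $N,L\to\infty$. The sum of $c_ke^{2i\theta_k}$ over atoms to the left of a fixed point has a mean of modulus at most $d/L$ and a variance at most $d^2/N$. It is therefore $o(d)$ at all points of an equally spaced grid with a fixed number of points. Between neighboring grid points, the sum changes by at most the enclosed depth, which becomes an arbitrarily small fraction of $d$ as the grid is refined. This proves the remaining statements of the main result, including Eq.~(\ref{best}).

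For the AMM geometry, $\det T=d^2/4$, and $g$ is a triangular wave between $0$ and $1/2$ with $\int g^2dt=1/6$. Equation~(\ref{geometry}) gives $J=d^2/16$. The static protocol of Eq.~(\ref{AMM}) is thus asymptotically optimal for its own geometry, and it reaches three quarters of the overall optimum.

\section{State of the art}

\subsection{Multimode ensemble memories}

To our knowledge, linear growth is the best published scaling of the temporal capacity with total optical depth for a mirrorless ensemble with independent spontaneous emission. Table~\ref{tab} compares our results with the numerical fits of Nunn \textit{et al.} \cite{nunn2008}, whose singular-value description of capacity we have followed. They also noted that dividing an ensemble into independent memories gives linear scaling. Their criterion requires a mean efficiency of at least $\eta^2$, which is weaker than our guarantee for every superposition. Since $\sigma_k\le1$, the optimal capacity under their criterion lies between $K(\eta)$ and $\bar K(\eta^2)$, so it is also of order $d^2$.

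\begin{table}[h]
\begin{tabular}{l c l}
Protocol & Number of modes & Basis\\
\hline\hline
EIT or Raman & $\sqrt d/3$ & numerical fit \cite{nunn2008}\\
CRIB & $d/25$ & numerical fit \cite{nunn2008}\\
AFC at fixed tooth depth & $\propto d$ & Refs.~\cite{nunn2008,afzelius2009}\\
\hline
AMM & $\lfloor d^2/502\rfloor$ & Eq.~(\ref{AMM}), finite $d$\\
RDM in a disordered gas & $\simeq d^2/376$ & Eq.~(\ref{best}), large $d$\\
Limit on all protocols & $\simeq d^2/376$ & Eqs.~(\ref{converse}) and (\ref{geometry}), large $d$\\
\hline
\end{tabular}
\caption{Capacity at a storage-and-retrieval efficiency of $70\%$. In every row, $d$ is the depth that all participating atoms would produce if they were brought onto resonance.}
\label{tab}
\end{table}

A second benchmark, quoted in Ref.~\cite{lei2023}, is the optical depth of about 3000 that CRIB needs for 100 modes at $90\%$ efficiency. We read this figure as the intensity depth $2d$, which is the reading less favorable to our comparison. At $\eta^2=0.9$, we have $16\Lambda\simeq5764$. The AMM therefore stores 100 modes at $2d=1520$ and 390 modes at $2d=3000$.

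Other capacity studies address different constraints. They include the bandwidth and coherence limits of AFC memories \cite{ortu2022}, transverse modes \cite{grodecka2012}, external cavities \cite{simon2010,kalachev2013}, and broadband matching with stationary resonators \cite{churilov2026}.

\subsection{Atomic mirrors and dark states}

Chang \textit{et al.} \cite{chang2012} introduced the atomic cavity used in the AMM and applied it to strong coupling with an impurity atom and to the storage of one spin wave. Large Bragg reflection from atoms near a waveguide has since been observed \cite{corzo2016}. Everett \textit{et al.} \cite{everett2019} used distributed reflection in a cold gas to improve a single-mode memory. Patterns of detunings have been proposed for preparing and releasing dark states \cite{ruostekoski2017,rubies2021,rubies2026}, and the RDM builds on this idea. What we add is the multimode capacity of such systems, with a protocol for arbitrary positions and a matching upper bound.

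In subwavelength arrays, interference can also suppress emission out of the guided mode, which greatly reduces single-mode errors \cite{asenjo2017}. Our upper bound assumes that this emission is independent, and it does not apply to such arrays.

\section{Vision}

Equation~(\ref{best}) shows that $K$ modes require an optical depth of only $\sqrt{12K\eta}/(1-\eta)$ when $K$ is large. For a repeater whose rate is proportional to the number of modes, the gain from multiplexing at fixed memory efficiency can thus grow as $d^2$. This requires the pulse train to fit within the communication time and the spin coherence time.

Our results are limits in principle for the model of Eq.~(\ref{EOM}). We have placed no restriction on the duration or strength of the controls, and we have neglected atomic motion, spin decoherence and retardation. The RDM needs fast level shifts that resolve the atomic positions within a wavelength. The AMM is the more natural candidate for an experiment, since it needs ordered atoms but addresses only whole blocks and cells. An open question is how the capacity changes when the write time and the available detunings are bounded. Another is whether a formula like Eq.~(\ref{main}) holds for the full three-dimensional dipole interaction.

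\begin{thebibliography}{99}
\bibitem{simon2007} C. Simon, H. de Riedmatten, M. Afzelius, N. Sangouard, H. Zbinden, and N. Gisin, ``Quantum repeaters with photon pair sources and multimode memories,'' Phys. Rev. Lett. \textbf{98}, 190503 (2007).
\bibitem{sangouard2011} N. Sangouard, C. Simon, H. de Riedmatten, and N. Gisin, ``Quantum repeaters based on atomic ensembles and linear optics,'' Rev. Mod. Phys. \textbf{83}, 33 (2011).
\bibitem{lei2023} Y. Lei, F. Kimiaee Asadi, T. Zhong, A. Kuzmich, C. Simon, and M. Hosseini, ``Quantum optical memory for entanglement distribution,'' Optica \textbf{10}, 1511 (2023).
\bibitem{nunn2008} J. Nunn \textit{et al.}, ``Multimode memories in atomic ensembles,'' Phys. Rev. Lett. \textbf{101}, 260502 (2008).
\bibitem{afzelius2009} M. Afzelius, C. Simon, H. de Riedmatten, and N. Gisin, ``Multimode quantum memory based on atomic frequency combs,'' Phys. Rev. A \textbf{79}, 052329 (2009).
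\bibitem{chang2012} D. E. Chang, L. Jiang, A. V. Gorshkov, and H. J. Kimble, ``Cavity QED with atomic mirrors,'' New J. Phys. \textbf{14}, 063003 (2012).
\bibitem{simon2010} C. Simon, H. de Riedmatten, and M. Afzelius, ``Temporally multiplexed quantum repeaters with atomic gases,'' arXiv:1007.5028.
\bibitem{gorshkov2007} A. V. Gorshkov, A. Andr\'e, M. D. Lukin, and A. S. S{\o}rensen, ``Photon storage in $\Lambda$-type optically dense atomic media. II. Free-space model,'' Phys. Rev. A \textbf{76}, 033805 (2007).
\bibitem{horn} R. A. Horn and C. R. Johnson, \textit{Topics in Matrix Analysis} (Cambridge University Press, 1991), Sec.~3.3.
\bibitem{ortu2022} A. Ortu \textit{et al.}, ``Multimode capacity of atomic-frequency comb quantum memories,'' arXiv:2202.12383.
\bibitem{grodecka2012} A. Grodecka-Grad, E. Zeuthen, and A. S. S{\o}rensen, ``High-capacity spatial multimode quantum memories based on atomic ensembles,'' arXiv:1110.6771.
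\bibitem{kalachev2013} A. Kalachev and O. Kocharovskaya, ``Multimode cavity-assisted quantum storage via continuous phase matching control,'' arXiv:1307.0148.
\bibitem{churilov2026} M. V. Churilov, ``Sharp passive broadband limits for multiresonator quantum memories,'' arXiv:2607.10704.
\bibitem{corzo2016} N. V. Corzo \textit{et al.}, ``Large Bragg reflection from one-dimensional chains of trapped atoms near a nanoscale waveguide,'' arXiv:1604.03129.
\bibitem{everett2019} J. L. Everett \textit{et al.}, ``Time-reversed and coherently-enhanced memory: A single-mode quantum atom-optic memory without a cavity,'' arXiv:1901.07144.
\bibitem{ruostekoski2017} J. Ruostekoski and J. Javanainen, ``Arrays of strongly-coupled atoms in a one-dimensional waveguide,'' arXiv:1708.02058.
\bibitem{rubies2021} O. Rubies-Bigorda, V. Walther, T. L. Patti, and S. F. Yelin, ``Photon control and coherent interactions via lattice dark states in atomic arrays,'' arXiv:2108.13964.
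\bibitem{rubies2026} O. Rubies-Bigorda, S. F. Yelin, A. Asenjo-Garcia, and S. J. Masson, ``Stabilization of dark states in emitter arrays coupled to a half-waveguide,'' arXiv:2609.03040.
\bibitem{asenjo2017} A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble, and D. E. Chang, ``Exponential improvement in photon storage fidelities using subradiance and `selective radiance' in atomic arrays,'' Phys. Rev. X \textbf{7}, 031024 (2017).
\end{thebibliography}

\end{document}
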